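\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esslim}{esslim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\lambda}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\bn{\mathbf n}
\def\bm{\mathbf m}
\def\one{\mathbf 1}

\begin{document}

\title{The optimal uniqueness condition for scalar conservation laws with strong source at boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
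\maketitle

\begin{abstract}
We study a scalar conservation law with relaxation term $V(x)(u-\varrho)$ in a bounded domain of $\bR^d$.
Suppose that the integral of $V$ diverges along almost every curve that reaches the boundary.
We prove that the interior entropy inequalities then have exactly one bounded solution, for arbitrary bounded data.
No boundary condition, compatibility condition or energy bound is needed.
This solves the multi-dimensional uniqueness problem left open in \cite{Xu24}, and improves the result on an interval.
The condition is optimal in every dimension: if $V$ violates it, uniqueness fails for some larger intensity.
\end{abstract}

\section{Introduction}

This paper is concerned with the balance law
\begin{equation}\label{eq:bl}
  \left\{
  \begin{aligned}
    &\partial_tu+\dv J(u)+V(x)(u-\varrho(t,x))=0, \quad t>0,\ x\in\Omega,\\
    &u(0,\cdot)=u_0,
  \end{aligned}
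  \right.
\end{equation}
where $\Omega\subseteq\bR^d$ is bounded and the intensity $V\ge0$ may blow up at $\partial\Omega$.
For bounded $V$, the problem has to be completed by boundary conditions, understood as in \cite{BLN79,Otto96}; see also \cite{MNRR96,Martin07}.
We ask how large $V$ must be for the source to take over their role.

The closest earlier work is that of Xu \cite{Xu24}, on $\Omega=(0,1)$.
Uniqueness is proved in \cite[Theorem 2.12]{Xu24} among entropy solutions with finite energy,
\begin{equation}\label{eq:eb}
  \int_0^T\!\!\int_\Omega V(u-\varrho)^2\,dxdt<\infty,
\end{equation}
provided that $\varrho$ is compatible with some boundary data and
\begin{equation}\label{eq:xu}
  \limsup_{y\to0+}\frac1{y^2}\int_{\{\dist(x,\partial\Omega)<y\}}\frac{dx}{V(x)}<\infty.
\end{equation}
Existence is obtained there under further smoothness assumptions, and uniqueness for $d\ge2$ is stated as an open problem \cite[Remark 2.17]{Xu24}.
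Xu and Zhao \cite{XuZ24} observed that \eqref{eq:eb} is automatic if $\varrho\in\cC^1([0,1])$, but they keep the other two hypotheses.

Our results can be summarized as follows.
\begin{itemize}
\item If $V$ is non-integrable along almost every curve that reaches $\partial\Omega$, then \eqref{eq:bl} is well posed, in every dimension and for all bounded data.
\item Otherwise, one can increase $V$ so that \eqref{eq:bl} has two entropy solutions of finite energy.
Hence no weaker lower bound on $V$ guarantees uniqueness.
\end{itemize}
For the first statement, we keep the absorption term $V|u-v|$ in Kruzhkov's inequality and use it to control the flux through the boundary.
For the second, we build channels that carry the difference of two solutions from $\partial\Omega$ into the interior with almost no loss.

\subsection{Physical motivation}

In \cite{XuZ24}, equation \eqref{eq:bl} on $(0,1)$ is derived as the hydrodynamic limit of an asymmetric exclusion process with creation and annihilation of particles.
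The authors remark that \eqref{eq:xu} and the compatibility condition enter their proof only through uniqueness.
By Theorem \ref{thm:main} below, both can be replaced by the divergence of the integral of $V$ at $0$ and $1$.

\section{Model and main results}

Fix $T>0$ and let $\Sigma=(0,T)\times\Omega$, $\delta(x)=\dist(x,\partial\Omega)$.
Our standing hypotheses are the following.
\begin{itemize}
\item[(h1)] $\Omega\subseteq\bR^d$ is bounded, open and connected, and $\cH^{d-1}(\partial\Omega)<\infty$.
\item[(h2)] $J\in\cC^1(\bR;\bR^d)$, and $V:\Omega\to[0,\infty)$ is Borel and locally integrable.
\item[(h3)] $u_0$ and $\varrho$ are measurable, with values in $[0,1]$.
\end{itemize}
A Lax entropy--flux pair $(f,q)$ consists of a convex $f\in\cC^2(\bR)$ and a primitive $q$ of $f'J'$.

\begin{defn}\label{defn:sol}
A measurable $u:\Sigma\to[0,1]$ is an entropy solution to \eqref{eq:bl} if
\begin{equation}\label{eq:ei}
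  \int_\Omega f(u_0)\vf(0,\cdot)+\iint_\Sigma\big[f(u)\partial_t\vf+q(u)\cdot\nabla\vf-f'(u)V(u-\varrho)\vf\big]\ge0
\end{equation}
for all Lax entropy--flux pairs and all nonnegative $\vf\in\cC_c^\infty([0,T)\times\Omega)$.
\end{defn}

\begin{defn}
We say that $V$ satisfies the non-integrability condition (NI) if there is an integrable Borel function $g:\Omega\to[0,\infty]$ such that
\begin{equation}\tag{NI}
  \int_\gamma(V+g)\,ds=\infty
\end{equation}
for every rectifiable curve $\gamma$ that starts in $\Omega$ and ends at its first visit to $\partial\Omega$.
\end{defn}

In the language of Fuglede \cite{Fuglede57}, this says that the curves of this kind with $\int_\gamma V\,ds<\infty$ have zero $1$-modulus.

\subsection{Non-integrable case}

\begin{thm}[Well-posedness]\label{thm:main}
Assume \textnormal{(NI)}.
Then \eqref{eq:bl} has exactly one entropy solution.
If $u$, $v$ correspond to the data $(u_0,\varrho)$, $(v_0,\varrho_*)$, then for almost all $t$,
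\begin{equation}\label{eq:stab}
  \int_\Omega(u-v)^+(t)+\int_0^t\!\!\int_\Omega V(u-v)^+\le\int_\Omega(u_0-v_0)^++\int_0^t\!\!\int_\Omega V(\varrho-\varrho_*)^+.
\end{equation}
\end{thm}

An affine change of the unknown brings bounded data and any two bounded solutions into $[0,1]$.
The theorem therefore gives well-posedness in $L^\infty(\Sigma)$.

\begin{eg}\label{eg:ni}
(i) On $(0,1)$, (NI) means that $V$ is integrable near neither endpoint.

(ii) Since $\delta$ is $1$-Lipschitz, (NI) holds if $V+g\ge h(\delta)$ near $\partial\Omega$, where $g\in L^1(\Omega)$ and $h\ge0$ is not integrable at $0$.
An example is $V=h(\delta)$ near $\partial\Omega$ with $h(r)=(r|\log r|)^{-1}$, which violates \eqref{eq:xu}.

(iii) Condition \eqref{eq:xu} implies (NI) in every dimension.
Indeed, with the same $h$ we have $h(\delta)\le V+h(\delta)^2/V$, and \eqref{eq:xu} bounds the integral of the last term over $\{2^{-n-1}\le\delta<2^{-n}\}$ by $Cn^{-2}$ for large $n$.
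\end{eg}

If $\varrho$ is compatible with boundary data, the solution attains them.
We state this at the left end of an interval.

\begin{thm}[Boundary values]\label{thm:bd}
Let $\Omega=(0,1)$ and $\int_0^{1/2}V\,dx=\infty$.
Suppose that $\alpha:(0,T)\to[0,1]$ is measurable and
\begin{equation}\label{eq:compat}
  \int_0^T\!\!\int_0^{1/2}V(x)[\varrho(t,x)-\alpha(t)]^2dxdt<\infty.
\end{equation}
Then every entropy solution satisfies
\begin{equation}\label{eq:trace}
  \esslim_{x\to0+}\int_0^T\bigg|\int_{\alpha(t)}^{u(t,x)}|J'(k)|\,dk\bigg|\,dt=0.
\end{equation}
\end{thm}

Thus $q(u(\cdot,x))\to q(\alpha)$ in $L^1((0,T))$ for every entropy flux $q$, and $u(\cdot,x)\to\alpha$ in $L^1((0,T))$ if $J$ is constant on no interval.
In \cite[Theorem 2.13]{Xu24} the convergence is weak, $\alpha$ is constant, and \eqref{eq:xu} and an $L^1$ version of \eqref{eq:compat} are required.

\subsection{Necessity of the condition}

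\begin{thm}[Optimality]\label{thm:opt}
For each $d\ge1$ there is a flux $J\in\cC^\infty(\bR;\bR^d)$ with the following property.
If $V$ does not satisfy \textnormal{(NI)}, there are $\widetilde V\ge V$ and data $u_0$, $\varrho=\varrho(x)$ for which \eqref{eq:bl} with intensity $\widetilde V$ has two distinct entropy solutions, both of finite energy \eqref{eq:eb}.
Moreover, $\widetilde V-V$ is smooth in $\Omega$ and tends to $\infty$ at $\partial\Omega$.
\end{thm}

Consequently, \emph{\textnormal{(NI)} holds if and only if the entropy solution is unique for all fluxes, all data and all intensities $\widetilde V\ge V$.}
In two basic situations, the intensity need not be changed and the flux can be prescribed.

\begin{thm}\label{thm:fixed}
Let $J$ be given.
\begin{itemize}
\item[\textnormal{(i)}] For $\Omega=(0,1)$, uniqueness holds for all data if and only if both of the following are true:
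$\int_0^{1/2}V=\infty$ or $J$ is non-increasing on $[0,1]$;
$\int_{1/2}^1V=\infty$ or $J$ is non-decreasing on $[0,1]$.
\item[\textnormal{(ii)}] Let $\Omega$ be Lipschitz, $J$ non-constant on $[0,1]$, and $C^{-1}h(\delta)\le V\le Ch(\delta)$ near $\partial\Omega$, with $0\le h\in L^1_{\rm loc}((0,\infty))$.
Uniqueness holds for all data if and only if $\int_0^1h=\infty$.
\end{itemize}
\end{thm}

In general, the passage to $\widetilde V$ cannot be avoided.

\begin{prop}\label{prop:eg}
On $(0,1)^2$ there is a locally bounded $V$ that violates \textnormal{(NI)}, although the entropy solution is unique for all fluxes and all data.
\end{prop}

\begin{rem}
Apply Theorem \ref{thm:opt} to this $V$.
We see that strengthening the source can destroy uniqueness.
Also, the integral of this $V$ diverges along every segment that reaches the boundary, so segments cannot replace curves in (NI).
We do not characterize uniqueness for an arbitrary individual pair $(J,V)$ when $d\ge2$.
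We also do not claim that the function $\varrho$ in Theorem \ref{thm:opt} is compatible with boundary data.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:pre} introduces sub- and supersolutions and two families of cut-off functions.
Theorem \ref{thm:main} is proved in Sections \ref{sec:uniq} and \ref{sec:exis}, and Theorem \ref{thm:bd} in Section \ref{sec:bd}.
Section \ref{sec:non} contains the proofs of Theorems \ref{thm:opt} and \ref{thm:fixed}.
Proposition \ref{prop:eg} is proved in Appendix \ref{sec:eg}.

\subsection{Notations}

We write $\Sigma_t=(0,t)\times\Omega$, $M=1+\max_{[0,1]}|J'|$ and
\[
  \xi(a,b)=\one_{a>b}\,[J(a)-J(b)].
\]
On $[0,1]^2$, $\xi$ is Lipschitz and $|\xi(a,b)|\le M(a-b)^+$.
Lebesgue measure is often omitted from integrals, and $\omega_\ve$ is a standard mollifier.

\section{Preliminary results}\label{sec:pre}

Following \cite{DiPerna85,EGH00}, we allow measure-valued solutions, represented as \emph{processes}.
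These are measurable maps $u:\Sigma\times(0,1)\to[0,1]$.
Expressions containing processes are understood to be integrated over their additional variables, with an independent variable for each process.

\begin{defn}
Let $\mu$, $\nu$ be nonnegative measures on $\Sigma$, finite on $(0,T)\times K$ for compact $K\subseteq\Omega$.
A process $u$ is a subsolution with initial datum $u_0$ and defect $\mu$ if
\[
  \int_\Omega(u_0-k)^+\vf(0,\cdot)+\iint_\Sigma\big[(u-k)^+\partial_t\vf+\xi(u,k)\cdot\nabla\vf-\one_{u>k}V(u-\varrho)\vf\big]\ge-\int\vf\,d\mu
\]
for all $k\in\bR$ and all $\vf$ as in Definition \ref{defn:sol}.
A process $v$ is a supersolution with initial datum $v_0$ and defect $\nu$ if, likewise,
\[
  \int_\Omega(k-v_0)^+\vf(0,\cdot)+\iint_\Sigma\big[(k-v)^+\partial_t\vf+\xi(k,v)\cdot\nabla\vf+\one_{v<k}V(v-\varrho)\vf\big]\ge-\int\vf\,d\nu.
\]
\end{defn}

Approximating $(\cdot-k)^\pm$ by smooth convex functions, we see that a process satisfying \eqref{eq:ei} is a sub- and a supersolution with zero defect.

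\begin{lem}\label{lem:cut}
There are compactly supported Lipschitz functions $\chi_n:\Omega\to[0,1]$ with $\chi_n\to1$ pointwise and $\sup_n\int_\Omega|\nabla\chi_n|<\infty$.
Under \textnormal{(NI)}, there are also such functions $\psi_n\to1$ that satisfy, instead of this bound,
\begin{equation}\label{eq:cut}
  |\nabla\psi_n|\le\Lambda/n \quad\text{for a fixed function $\Lambda$ with}\quad \Lambda-V\in L^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
By (h1), $\partial\Omega$ is covered by finitely many open balls $B(x_i,r_i)$ with $x_i\in\partial\Omega$, $r_i<1/n$ and $\sum r_i^{d-1}\le C$.
Take $\chi_n(x)=\min\{1,\min_i(|x-x_i|/r_i-1)^+\}$.

The second family is analogous to the cut-off functions on a complete manifold \cite{Gaffney54}.
The Vitali--Carath\'eodory theorem, applied on countably many relatively compact pieces of $\Omega$, gives a lower semicontinuous $\Lambda\ge V+g+1$ with $\Lambda-V\in L^1(\Omega)$.
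Choose bounded continuous $\Lambda_j\ge1$ increasing to $\Lambda$.
Fix a large $n$, and let $D_j(x)$ be the infimum of $\int_\gamma\Lambda_j\,ds$ over the curves in $\Omega$ joining $\{\delta\ge1/n\}$ to $x$.

We claim that $D_j\ge n$ on $\{\delta\le1/j\}$ for some $j$.
Otherwise, there are curves $\gamma_j$ from $\{\delta\ge1/n\}$ to $\{\delta\le1/j\}$ with $\int_{\gamma_j}\Lambda_j\,ds<n$.
Their lengths are less than $n$.
Parametrize them by arc length and extend them as constants to $[0,n]$.
A subsequence converges uniformly to a $1$-Lipschitz curve $\gamma$, which first meets $\partial\Omega$ at a time $\ell>0$ not exceeding the lower limit of the lengths.
For $r<\ell$ and every $i$,
\[
  \int_0^r\Lambda_i(\gamma(s))\,ds=\lim_j\int_0^r\Lambda_i(\gamma_j(s))\,ds\le n.
\]
Letting $i\to\infty$ and $r\to\ell$ contradicts (NI).
With $j$ as in the claim, $\psi_n=(1-D_j/n)^+$ has the required properties.
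\end{proof}

\section{Uniqueness of the entropy solution}\label{sec:uniq}

In this section, $u$ is a subsolution with datum $u_0$ and defect $\mu$, $v$ is a supersolution with datum $v_0$ and defect $\nu$, and $W=(u-v)^+$.

\begin{thm}\label{thm:comp}
Let $\mu$ and $\nu$ be finite.
Then $VW\in L^1(\Sigma)$.
If \textnormal{(NI)} holds, then for almost all $t$,
\begin{equation}\label{eq:comp}
  \int_\Omega W(t)+\iint_{\Sigma_t}VW\le\int_\Omega(u_0-v_0)^++(\mu+\nu)(\Sigma_t).
\end{equation}
\end{thm}

An entropy solution for $\varrho_*$ is a supersolution for $\varrho$ with defect $V(\varrho-\varrho_*)^+$.
So \eqref{eq:stab} and uniqueness follow from \eqref{eq:comp}.
The proof starts from a local inequality, valid for every $V$.

\begin{lem}\label{lem:kuz}
For nonnegative $\psi\in\cC_c(\Omega)\cap W^{1,1}(\Omega)$ and almost all $t$,
\begin{equation}\label{eq:kuz}
  \begin{aligned}
  \int_\Omega W(t)\psi+\iint_{\Sigma_t}VW\psi\le{}&\int_\Omega(u_0-v_0)^+\psi\\
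  &+\iint_{\Sigma_t}\xi(u,v)\cdot\nabla\psi+\int_{\Sigma_t}\psi\,d(\mu+\nu).
  \end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We double the variables as in \cite{Kruzhkov70}.
For $0\le\vf\in\cC_c^\infty(\Sigma)$, use the test function $\vf(t,x)\omega_\ve(t-s,x-y)$ in the inequality for $u=u(t,x)$ with $k=v(s,y)$, and in the one for $v=v(s,y)$ with $k=u(t,x)$.
Integrate over the remaining variables and add.
The source terms satisfy
\begin{multline*}
  \one_{u>v}\big[V(x)(u-\varrho(t,x))-V(y)(v-\varrho(s,y))\big]\\
  \ge V(x)(u-v)^+-|V(x)-V(y)|-|(V\varrho)(t,x)-(V\varrho)(s,y)|.
\end{multline*}
As translations are continuous in $L^1_{\rm loc}$, the limit $\ve\to0$ gives
\begin{equation}\label{eq:kato}
  \partial_tW+\dv\xi(u,v)+VW\le\mu+\nu \quad\text{in }\mathcal D'(\Sigma).
\end{equation}
Next, test the inequality for $u$ with $(1-t/r)^+\zeta(x)$, where $0\le\zeta\in\cC_c^\infty(\Omega)$:
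\[
  \limsup_{r\to0+}\frac1r\iint_{\Sigma_r}(u-k)^+\zeta\le\int_\Omega(u_0-k)^+\zeta.
\]
This extends to nonnegative $\zeta\in L^1(\Omega)$.
Approximating $u_0$ uniformly by simple functions, we get $r^{-1}\iint_{\Sigma_r}(u-u_0)^+\to0$.
Similarly, $r^{-1}\iint_{\Sigma_r}(v_0-v)^+\to0$.
We can therefore integrate \eqref{eq:kato} from time $0$.
This gives \eqref{eq:kuz} for smooth $\psi$, and mollification gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
With $\psi=\chi_n$, the right-hand side of \eqref{eq:kuz} is bounded uniformly in $n$ and $t$.
By Fatou's lemma, $VW\in L^1(\Sigma)$.
Under (NI), it follows from \eqref{eq:cut} that
\[
  \iint_\Sigma|\xi(u,v)\cdot\nabla\psi_n|\le\frac Mn\iint_\Sigma\Lambda W\longrightarrow0.
\]
Taking $\psi=\psi_n$ in \eqref{eq:kuz} and letting $n\to\infty$ yields \eqref{eq:comp}.
\end{proof}

\section{Flux at boundary}\label{sec:bd}

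Assume the hypotheses of Theorem \ref{thm:bd}.
Let $\|\cdot\|$ be the norm of $L^1((0,T))$, taken at fixed $x$.
Put $y(x)=\int_x^{1/2}V$, so that $y(x)\to\infty$ as $x\to0$.
We first prove convergence in the mean over windows of unit size in $y$.

\begin{lem}\label{lem:window}
As $y_0\to\infty$,
\[
  \int_{\{|y(x)-y_0|<1\}}V\big(\|u-\alpha\|+\|\varrho-\alpha\|\big)dx\to0.
\]
\end{lem}

\begin{proof}
For small $\eta>0$ and large $y_0$, let $\psi=(e^{-|y-y_0|/2M}-\eta)^+$.
Its support is compact in $(0,1/2)$ and shrinks to $0$ as $y_0\to\infty$.
Moreover,
\[
  M|\psi'|\le\tfrac12V(\psi+\eta\one_{\psi>0}),\qquad \int V\psi\le4M,\qquad \int_{\{\psi>0\}}V=4M|\log\eta|.
\]
By \eqref{eq:compat} and the Cauchy--Schwarz inequality, $\int V\|\varrho-\alpha\|\psi\to0$.

Any $a\in\cC^1([0,T];[0,1])$ is a sub- and a supersolution with defect $|a'|+V|a-\varrho|$.
Apply Lemma \ref{lem:kuz} to $(u,a)$ and to $(a,u)$, and add:
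\[
  \int V\|u-a\|\psi\le(1+2\|a'\|)\int\psi+M\int\|u-a\||\psi'|+2\int V\|\varrho-a\|\psi.
\]
After absorbing the term with $\psi'$, we obtain
\[
  \limsup_{y_0\to\infty}\int V\|u-\alpha\|\psi\le C\big(\eta|\log\eta|+\|a-\alpha\|\big),
\]
with $C=C(M,T)$.
The right-hand side can be made arbitrarily small, while $\psi\ge e^{-1/2}-\eta$ on $\{|y-y_0|<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
Fix $k\in[0,1]$ and $0\le\phi\in\cC_c^\infty((0,T))$.
Let
\[
  H(x)=\int_0^T\xi(u(t,x),k)\phi\,dt,\qquad H_\alpha=\int_0^T\xi(\alpha,k)\phi\,dt.
\]
Then $|H-H_\alpha|\le C\|u-\alpha\|$.
Since $u$ is a subsolution, for $x<x'$ outside a null set,
\[
  H(x')-H(x)\le C(x'-x)+C\int_x^{x'}V\|u-\varrho\|.
\]
Average over $\{x':y(x)-1<y(x')<y(x)\}$ with the probability measure $V(x')dx'$.
Lemma \ref{lem:window} gives $H(x)\ge H_\alpha-o(1)$ as $x\to0$.
Averaging instead over $\{x:y(x')<y(x)<y(x')+1\}$ gives $H(x')\le H_\alpha+o(1)$.

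Now $\xi(u,k)=\int_k^1J'(l)\one_{u>l}\,dl$, and countably many functions $\phi(t)\one_{l>k}$ span a dense subspace of $L^1((0,T)\times(0,1))$.
Hence, as $x\to0$ outside a null set, $J'(l)[\one_{u(t,x)>l}-\one_{\alpha(t)>l}]$ tends to $0$ weakly-$\star$.
Testing with $\sgn J'(l)\sgn(l-\alpha(t))$ gives \eqref{eq:trace}.
\end{proof}

\section{Existence of the entropy solution}\label{sec:exis}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Take smooth $J_n\to J$ in $\cC^1([0,1])$ and $0\le V_n\in\cC_c^\infty(\Omega)$ converging to $V$ in $L^1_{\rm loc}(\Omega)$.
Take also smooth, compactly supported, $[0,1]$-valued $u_{0,n}$ and $\varrho_n$ converging almost everywhere to $u_0$ and $\varrho$.
The Cauchy problem on $\bR^d$
\[
  \partial_tu_n+\dv J_n(u_n)+V_n(u_n-\varrho_n)=n^{-1}\Delta u_n,\qquad u_n(0,\cdot)=u_{0,n},
\]
has a classical solution, with values in $[0,1]$ by the maximum principle.
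If $f$ is convex and $q_n'=f'J_n'$, then
\[
  \partial_tf(u_n)+\dv q_n(u_n)+f'(u_n)V_n(u_n-\varrho_n)\le n^{-1}\Delta f(u_n).
\]
A subsequence of $u_n$ generates a Young measure on $\Sigma$.
Let $u(t,x,\la)$ be its quantile function.
Since $V_n\to V$ and $V_n\varrho_n\to V\varrho$ locally in $L^1$, the process $u$ satisfies \eqref{eq:ei}.
Theorem \ref{thm:comp} with $v=u$ shows that $u(t,x,\la)\le u(t,x,\la')$ for almost all $(t,x,\la,\la')$.
So $u$ does not depend on $\la$ and is an entropy solution.
\end{proof}

The same argument shows that $[0,1]$-valued viscous approximations on $\Omega$ converge to $u$ in $L^1(\Sigma)$, whatever boundary conditions they satisfy.
Without (NI), there are still a largest and a smallest solution.

\begin{prop}\label{prop:ext}
For every $V$, \eqref{eq:bl} has entropy solutions $\underline u\le\overline u$ such that \eqref{eq:comp} holds whenever the supersolution is $\overline u$ or the subsolution is $\underline u$.
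\end{prop}

\begin{proof}
The source $V(u-\varrho)+\ve\delta^{-1}(u-1)$ has the form required in \eqref{eq:bl}, and its intensity $V+\ve\delta^{-1}$ satisfies (NI).
Let $u_\ve$ be the corresponding entropy solution.
For $u\le1$, this source is non-increasing in $\ve\ge0$.
Hence a subsolution for some value of $\ve$ is a subsolution, with the same defect, for all larger values.
By Theorem \ref{thm:comp}, $u_\ve$ decreases as $\ve\downarrow0$, and \eqref{eq:comp} holds for any subsolution of \eqref{eq:bl} and $v=u_\ve$.
The limit $\overline u$ satisfies \eqref{eq:ei} and inherits \eqref{eq:comp}.
For $\underline u$, use the source $V(u-\varrho)+\ve\delta^{-1}u$.
\end{proof}

\section{Failure of uniqueness}\label{sec:non}

\subsection{A stationary criterion}

We call $z:\Omega\to(0,1)$ \emph{piecewise smooth} if $z\in SBV_{\rm loc}(\Omega)$ and $z$ is smooth on an open set of full measure.
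With the pointwise gradient, let
\[
  S_z=J'(z)\cdot\nabla z,\qquad R_z=S_z+V(z-\varrho).
\]
A jump from $z^-$ to $z^+$ in the direction $\bn$ is \emph{admissible} if it is a stationary entropy shock, that is, $\bn\cdot J(z^-)=\bn\cdot J(z^+)$ and
\[
  (z^+-z^-)\,\bn\cdot[J(k)-J(z^-)]\ge0\quad\text{for $k$ between $z^-$ and $z^+$}.
\]
Let $j_z$ be the measure $M|z^+-z^-|\cH^{d-1}$ restricted to the inadmissible jumps.
By the chain rule in $BV$ \cite[Theorem 3.99]{AFP00}, for all $k$,
\begin{equation}\label{eq:chain}
  \dv\xi(z,k)\le\one_{z>k}S_z+j_z,\qquad \dv\xi(k,z)\le-\one_{z<k}S_z+j_z.
\end{equation}

\begin{lem}\label{lem:crit}
Let $\varrho=\varrho(x)$, and let $v\le u$ be piecewise smooth with $R_u$, $R_v$, $V(u-v)\in L^1(\Omega)$.
Suppose that
\begin{equation}\label{eq:crit}
  \int_\Omega(S_u-S_v)+(j_u+j_v)(\Omega)<0.
\end{equation}
Then \eqref{eq:bl} with $u_0=u$ has two distinct entropy solutions.
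If moreover $V(v-\varrho)^2\in L^1(\Omega)$, all entropy solutions have finite energy.
\end{lem}

\begin{proof}
Given $\ve>0$, take smooth $\zeta$, $\zeta_*$, compactly supported in the open set where $u$ and $v$ are smooth, with $\|\zeta+R_u\|_{L^1}+\|\zeta_*+R_v\|_{L^1}<\ve$.
By \eqref{eq:chain}, for short times $u^t=u+t\zeta$ is a subsolution and $v^t=v+t\zeta_*$ is a supersolution.
Their defects are $|\zeta+R_{u^t}|+j_u$ and $|\zeta_*+R_{v^t}|+j_v$ per unit time.

Suppose that $\overline u=\underline u$.
Using Proposition \ref{prop:ext}, apply \eqref{eq:comp} to $(u^t,\overline u)$ and $(\underline u,v^t)$ and add:
\[
  \int_\Omega(u^t-v^t)+\int_0^t\!\!\int_\Omega V(u^s-v^s)\le\int_\Omega(u-v)+t\big[(j_u+j_v)(\Omega)+\ve+o(1)\big].
\]
Cancel $\int_\Omega(u-v)$, divide by $t$ and let $t\to0$.
We get $\int_\Omega(S_v-S_u)\le(j_u+j_v)(\Omega)+2\ve$, which contradicts \eqref{eq:crit} for small $\ve$.

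Finally, $v$ is both a sub- and a supersolution with finite defect.
By Theorem \ref{thm:comp}, $V|z-v|\in L^1(\Sigma)$ for every entropy solution $z$.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
(i) For sufficiency, repeat the proof of Theorem \ref{thm:comp}, choosing the cut-off separately at each end.
Where $V$ is not integrable, let $\psi_n$ pass from $0$ to $1$ within distance $1/n$ of the endpoint, with $|\psi_n'|\le V/n$.
Where $J$ has the stated monotonicity, any monotone cut-off satisfies $\xi(u,v)\psi_n'\le0$.

Conversely, suppose that $V$ is integrable at $0$ and $J(k)<J(k')$ for some $0<k<k'<1$.
Let $v=\varrho=k$, and let $u$ decrease smoothly from $u(0)=k'$ to $u=k$ on $[1/2,1)$.
Then $\int S_u=J(k)-J(k')<0$, and Lemma \ref{lem:crit} applies.
The other endpoint is symmetric.

(ii) Sufficiency follows from Example \ref{eg:ni}.
If $\int_0^1h<\infty$, then $V\in L^1(\Omega)$, because the level sets of $\delta$ near a Lipschitz boundary have bounded area.
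Pick $k\in(0,1)$ with $J'(k)\ne0$.
Apply Lemma \ref{lem:crit} to $v=\varrho=k$ and $u=k+\ve(C-J'(k)\cdot x)$, with $C$ large and $\ve$ small.
\end{proof}

Part (i) and its proof give Theorem \ref{thm:opt} for $d=1$.
Indeed, take $J=u(1-u)$ and add to $V$ a smooth, positive, integrable function that blows up at the endpoints.
From now on, $d\ge2$ and $V$ violates (NI).

\subsection{A flow entering from the boundary}

The next lemma is an analogue of the Kelvin--Nevanlinna--Royden criterion for non-parabolicity, see \cite{GT99}.

\begin{lem}\label{lem:flow}
There are smooth $F:\Omega\to\bR^d$ and $w:\Omega\to(0,1]$ such that
\[
  |F|\le w,\qquad Vw\in L^1(\Omega),\qquad \dv F\in L^1(\Omega),\qquad \int_\Omega\dv F<0.
\]
\end{lem}

\begin{proof}
On $L^1(\Omega;\bR^d)$ consider the seminorm
\[
  N(\Psi)=\inf\big\{\ve+\|g\|_{L^1}:\ \ve\ge0,\ |\Psi|\le\ve V+g\ \text{a.e.}\big\}\le\|\Psi\|_{L^1}.
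\]
Let $\mathcal A_n$ be the convex set of $\psi\in\cC_c^\infty(\Omega)$ with $\psi\ge\one_{\delta\ge1/n}$.
Suppose that each $\mathcal A_n$ contains some $\psi_n$ with $N(\nabla\psi_n)<2^{-n}$.
Then $\sum_n|\nabla\psi_n|$ has infinite integral along every curve reaching $\partial\Omega$, and (NI) holds with $g=(\sum_n|\nabla\psi_n|-V)^+$.
This is excluded, so $N(\nabla\psi)\ge c>0$ on some $\mathcal A_n$.

The Hahn--Banach theorem separates these gradients from the open convex set $\{N<c\}$.
It gives $F_0\in L^\infty(\Omega;\bR^d)$ with
\[
  \int_\Omega F_0\cdot\Psi\le N(\Psi)\ \ \text{for all }\Psi,\qquad \int_\Omega F_0\cdot\nabla\psi\ge c\ \ \text{for }\psi\in\mathcal A_n.
\]
The first inequality implies $|F_0|\le1$.
Applied to $\Psi=VF_0/|F_0|$ on compact sets, it also gives $\int_\Omega V|F_0|\le1$.
Since $\mathcal A_n$ is stable under adding nonnegative test functions, the second shows that $-\dv F_0$ is a nonzero, nonnegative measure.
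Testing with the functions $\chi_n$ of Lemma \ref{lem:cut}, we see that it is finite.

Take a smooth, locally finite partition of unity $\{\zeta_i\}$ with compact supports, and let $F=\sum_i\omega_{\ve_i}*(\zeta_iF_0)$.
Then
\[
  \dv F=\sum_i\omega_{\ve_i}*(\zeta_i\dv F_0)+\sum_i\big[\omega_{\ve_i}*(F_0\cdot\nabla\zeta_i)-F_0\cdot\nabla\zeta_i\big].
\]
If the $\ve_i$ are small enough, then $|F|\le2$, $V|F|\in L^1(\Omega)$, and the last sum is as small as we wish in $L^1(\Omega)$.
Choose a smooth $r:\Omega\to(0,1]$ with $Vr\in L^1(\Omega)$, set $w=\frac13(|F|^2+r^2)^{1/2}$, and replace $F$ by $F/3$.
\end{proof}

Our goal is to replace $F$ by a field of the form $J(u)-J(v)$, in such a way that a strong source is needed only where $u=v$.
A \emph{state} is a point $(v,u)\in[\frac18,\frac78]^2$ with $v\le u$.
A \emph{pair} is a state-valued function with piecewise smooth components.

\begin{prop}\label{prop:pair}
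There is a smooth flux $J$, depending only on $d$, such that for all small $\kappa>0$ and all $\ve>0$ there is a pair with
\begin{gather}
  \|S_u-S_v-\kappa^2\dv F\|_{L^1(\Omega)}+(j_u+j_v)(\Omega)<\ve,\qquad V(u-v)\in L^1(\Omega),\label{eq:pair-1}\\
  S_v\one_{v<u}\in L^1(\Omega).\label{eq:pair-2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:opt}, given Proposition \ref{prop:pair}]
For small $\ve$, the pair satisfies \eqref{eq:crit}.
Let $Z=\{u=v,\ S_v\ne0\}$, and choose a locally bounded function $L\ge8$ with $S_v/L\in L^1(\Omega)$.
Define
\[
  U=L|S_v|\one_Z,\qquad \varrho=v+\frac{S_v}{V+U}\one_Z\in[0,1].
\]
For the intensity $V+U$ we have
\[
  R_v=S_v\one_{v<u},\quad R_u=R_v+S_u-S_v+V(u-v),\quad (V+U)(v-\varrho)^2\le|S_v|/L.
\]
These functions are integrable, and $U(u-v)=0$.
So all hypotheses of Lemma \ref{lem:crit} hold, and they persist under integrable changes of the intensity.
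As $U\in L^1_{\rm loc}(\Omega)$, there is a smooth $\widetilde U\ge0$ with $\widetilde U-U\in L^1(\Omega)$ and $\widetilde U\to\infty$ at $\partial\Omega$.
Take $\widetilde V=V+\widetilde U$.
\end{proof}

\subsection{The flux}

Write $\tau(\omega)=(\cos\omega,\sin\omega,0,\dots,0)$ and $Ax=(-x_2,x_1,0,\dots,0)$.
Let $p_0,\dots,p_d$ be the vertices of a generic simplex with $0$ in its interior.
The vectors $a_i=Ap_i=|a_i|\tau(\omega_i)$ are then pairwise linearly independent, and $\omega_i\in(3\theta,2\pi-3\theta)$ for some $\theta\in(0,\pi/6)$.
Since $A$ is antisymmetric,
\[
  (p_i-p_j)\cdot a_i=(p_i-p_j)\cdot a_j\ne0\quad\text{for }i\ne j.
\]
Let $\bn_{ij}$ be the unit vector parallel to $p_i-p_j$ that has positive products with $a_i$ and $a_j$, and let $\bn_{ii}=a_i/|a_i|$.
Fix an orthonormal basis $e_{i1},\dots,e_{i,d-1}$ of $a_i^\perp$.

In the $(x_1,x_2)$-plane, take a convex loop of positive curvature that starts and ends at $0$, with tangent $\tau(\omega)$ turning from $\omega=3\theta$ to $\omega=2\pi-3\theta$.
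It lies in the sector of polar angles $[3\theta,\pi-3\theta]$.

If $d\ge3$, we modify the loop near the point with tangent $\tau(\omega_i)$, for each $i$.
There it is a graph $s\mapsto Y(s)\in a_i^\perp$.
By a local, $\cC^1$-small change, we arrange that $Y(s)=Y(s_l)+c(s-s_l)^2e_{il}$, with $c>0$, near distinct points $s_1,\dots,s_{d-1}$.
Since $\dim a_i^\perp\ge2$, a further generic perturbation away from these points ensures $Y''\ne0$ everywhere.

Let $k_1=1/3$ and $k_2=2/3$.
On $[k_1,k_2]$, $J$ parametrizes the loop.
On $[0,k_1]$ it parametrizes a segment arriving at $0$ with direction $\tau(\theta)$, and on $[k_2,1]$ a segment leaving $0$ with direction $\tau(-\theta)$.
We take $J'\ne0$ except at $k_1$ and $k_2$, where all derivatives vanish, so that $J$ is smooth.
If the modifications are small enough, the following properties hold.
\begin{itemize}
\item[(J1)] For $k\in(k_1,k_2)$, the planar projection of $J(k)$ has polar angle in $(2\theta,\pi-2\theta)$ and length at least $c|J(k)|$.
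\item[(J2)] For each $i$ and $l$ there is a short interval $I_{il}\subseteq(k_1,k_2)$ on which $J$ traces a planar arc of positive curvature, parallel to $\Pi_{il}=\mathrm{span}(a_i,e_{il})$, with tangent $\tau(\omega_i)$ at an interior point.
\item[(J3)] Let $\omega_i\le\omega_j$.
If $\omega_j-\omega_i<\pi$, then $\bn_{ij}\cdot J'\ge c|J'|$ on a subinterval of $(k_1,k_2)$ containing all $I_{il}$ and $I_{jl}$.
If $\omega_j-\omega_i>\pi$, the same bound holds on an interval $[0,k]$ containing all $I_{il}$ and on an interval $[k',1]$ containing all $I_{jl}$.
\end{itemize}
Property (J3) holds because $\bn_{ij}\cdot\tau>0$ on the shorter arc between $\tau(\omega_i)$ and $\tau(\omega_j)$.
By (J2) and the inverse function theorem for the length and angle of a chord, every short vector $H\in\Pi_{il}$ with direction close to that of $a_i$ can be written as
\begin{equation}\label{eq:chord}
  H=J(u)-J(v),\qquad v,u\in I_{il},\qquad 0<u-v\le C|H|,
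\end{equation}
with $(v,u)$ depending smoothly on $H$.

Call a state \emph{steerable} if $J(u)\ne J(v)$ and, for some $\bm\in\bR^d$,
\begin{equation}\label{eq:steer}
  \begin{gathered}
  \bm\cdot J(k)<\bm\cdot J(v)=\bm\cdot J(u)\quad\text{for }v<k<u,\\
  \bm\cdot J'(v)<0<\bm\cdot J'(u).
  \end{gathered}
\end{equation}
This is an open condition.
It holds in the following two cases.
\begin{itemize}
\item[(S1)] The arc $J([v,u])$ is short, $v<u$, and $v,u\notin\{k_1,k_2\}$; the arc is not contained in one of the two segments.
If it lies in the loop, take for $\bm$ the component of a curvature vector orthogonal to the chord, so that $\bm\cdot J$ is strictly convex in arc length.
If it contains a corner, it is a planar convex arc, and we take the planar normal to its chord.
\item[(S2)] $v<k_1$ and $u>k_2$.
The chord has direction $\tau(\omega)$ with $|\omega|<\theta$.
For $\bm=\tau(\omega-\pi/2)$, the function $\bm\cdot J$ decreases on $[v,k_1]$, is nonpositive on the loop by (J1), and increases on $[k_2,u]$.
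\end{itemize}

\subsection{Transition layers}

A pair is \emph{regular} if, at almost every point, $u=v$, or $S_v=0$, or $(v,u)$ is steerable.
For states $\sigma$, $\sigma'$ and $\bn\ne0$, we write $\sigma\to_\bn\sigma'$ if the following holds.
For every $(d-1)$-cube $Q\perp\bn$ and every $\eta>0$, there is a regular pair on the box $Q+(-\eta,\eta)\bn$ such that
\begin{itemize}
\item it equals $\sigma$ near the bottom and $\sigma'$ near the top;
\item $S_u=S_v$, and $j_u+j_v$ has mass less than $\eta$ in the interior of the box.
\end{itemize}
Stacking boxes shows that $\to_\bn$ is transitive.
Also, $\sigma\to_\bn\sigma'$ is equivalent to $\sigma'\to_{-\bn}\sigma$.
The relation holds in each of the following cases.
\begin{itemize}
\item[(T1)] One component is unchanged and the other makes an admissible jump in the direction $\bn$.
\item[(T2)] The states are joined by an absolutely continuous path along which $\bn\cdot[J(u)-J(v)]$ is constant.
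Apart from finitely many points, the path is smooth and each of its states is steerable or has $u=v$.
Indeed, use the path as a function of $\bn\cdot x$.
\item[(T3)] $\bn=\bn'+\bn''$, with $\sigma\to_{\bn'}\sigma'$ and $\sigma\to_{\bn''}\sigma'$.
Indeed, for small $r$ put $\sigma'$ on $\{\bn'\cdot x+r\lfloor\bn''\cdot x/r\rfloor>0\}$ and $\sigma$ elsewhere.
The interface lies in $\{0\le\bn\cdot x\le r\}$ and consists of flat pieces with normals $\bn'$ and $\bn''$.
Cover all but a small area of it by finitely many disjoint closed cubes, and insert very thin transition boxes on them.
\end{itemize}

\begin{lem}\label{lem:trans}
Let $\bn=\bn_{ij}$, $\sigma\in I_{il}^2$ and $\sigma'\in I_{jl'}^2$.
If $\bn\cdot[J(u)-J(v)]$ takes the same sufficiently small value $b>0$ at both states, then $\sigma\to_\bn\sigma'$.
\end{lem}

\begin{proof}
On an interval as in (J3), $\bn\cdot J$ is strictly increasing.
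We can slide $v$ along it and determine $u$ from $\bn\cdot[J(u)-J(v)]=b$.
The arcs $J([v,u])$ have length at most $b/c$, so (S1) and (T2) apply, in both directions.
This settles the case $|\omega_i-\omega_j|<\pi$.

In the other case, define $v_*<k_1$ and $u_*>k_2$ by $-\bn\cdot J(v_*)=\bn\cdot J(u_*)=b$.
One of the given states slides to $(v_*,k_1)$ and the other to $(k_2,u_*)$.
It remains to connect, in both directions, the consecutive states in the list
\[
  (v_*,k_1),\qquad(v_*,k_2),\qquad(k_1,u_*),\qquad(k_2,u_*).
\]
The middle two are joined by a path of states of type (S2), and (T2) applies.
We show that the other two connections hold for \emph{every} normal, hence also in both directions.

For the first one, let $\bm=\tau(\pi/2+\theta)$.
By (J1), the jump from $k_1$ to $k_2$ is admissible in all directions $\bm'$ close to $\bm$, so $(v_*,k_1)\to_{\bm'}(v_*,k_2)$.
Furthermore, $\bm\cdot J$ vanishes on $[v_*,k_1]$ and is nonnegative on the loop.
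Hence (T1), (T2) on the diagonal, and (T1) again give
\[
  (v_*,k_1)\to_{-\bm}(k_1,k_1)\to_{-\bm}(k_2,k_2)\to_{-\bm}(v_*,k_2).
\]
Every vector is a positive combination of $-\bm$ and some $\bm'$ close to $\bm$, so (T3) concludes.
For the last connection, argue in the same way with $\bm=\tau(\pi/2-\theta)$ and
\[
  (k_1,u_*)\to_{-\bm}(k_1,k_1)\to_{-\bm}(k_2,k_2)\to_{-\bm}(k_2,u_*).\qedhere
\]
\end{proof}

\subsection{Construction of the pair}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Each operation in Steps 2--4 acts on a locally finite family of relatively compact sets.
We call an error \emph{negligible} if, with $\kappa$ fixed, it can be made as small as we wish on each of these sets.
All such errors are chosen so that their total is less than $\ve$.

\smallskip\noindent
\emph{Step 1: reduction to finitely many directions.}
We add to $F$ a dominant divergence-free field, built from pyramids as in convex integration \cite{DM99}.
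For a locally finite set $\mathcal N\subseteq\Omega$, let
\[
  \Phi(x)=\min_{y\in\mathcal N}\max_i\,p_i\cdot(x-y).
\]
Note that $\max_ip_i\cdot x$ is comparable to $|x|$.
Take $\mathcal N$ so dense that $\Phi|\nabla w|\le\kappa w$ and that minimizers satisfy $|x-y|\le\delta(x)/2$.
Take it also generic, so that each function $y\mapsto p_i\cdot y$ is injective on $\mathcal N$.

The interior of $\{\Phi=p_i\cdot(\cdot-y)\}$ is called a cell of type $i$.
The cells are relatively compact polyhedral sets, and they form a locally finite partition of $\Omega$ up to their boundaries.
Adjacent cells have different types $i$, $j$, and their common face is orthogonal to $\bn_{ij}$.
The field
\[
  H=\kappa^2F+\kappa A\nabla(w\Phi)
\]
has distributional divergence $\kappa^2\dv F$, so its normal component is continuous across faces.
In a cell of type $i$, it is smooth up to the boundary and
\begin{equation}\label{eq:cone}
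  |H-\kappa wa_i|\le C\kappa^2w,
\end{equation}
with $C$ independent of $\kappa$ and of the cell.

\smallskip\noindent
\emph{Step 2: reduction to chords.}
In the relative interior of each face, choose finitely many disjoint closed cubes $Q$ that cover all but a negligible area.
Fix a cell $P$ of type $i$.
Use coordinates $(s,y_1,\dots,y_{d-1})$ along $\bn_{ii},e_{i1},\dots,e_{i,d-1}$, and write $H=(H_0,\dots,H_{d-1})$ accordingly.

There is a smooth $\beta$ on $\overline P$ with $\beta=0$ on $\partial P$, $\partial_s\beta=1$ on the cubes, $|\nabla\beta|\le C$, and $\sup|\beta|$ arbitrarily small.
Indeed, let $\ell_Q$ be the affine function that vanishes on $Q$ and has $\partial_s\ell_Q=1$; its gradient belongs to a fixed finite set.
Take $\beta=\sum_Q\zeta_Q\,r\vartheta(\ell_Q/r)$ with $r$ small.
Here the $\zeta_Q$ are cut-off functions of small disjoint neighborhoods of the cubes, and $\vartheta\in\cC_c^\infty(\bR)$ is the identity near $0$.
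Set
\[
  H_0'=H_0+\sum_{l\ge1}\partial_{y_l}(\beta H_l),\qquad H_l'=H_l-\partial_s(\beta H_l)\quad(l\ge1).
\]
Then $H'$ has the same divergence as $H$ and, since $\nabla\beta$ is normal to $\partial P$, the same normal trace.
For $l\ge1$, $H_l'$ vanishes on the cubes.

Let $\eta_l$ be $1$-periodic, equal to $d-1$ on $[\frac{l-1}{d-1},\frac l{d-1})$ and to $0$ elsewhere in $[0,1)$.
Let $E_l$ be a periodic primitive of $\eta_l-1$.
For small $h>0$, put
\[
  H_0''=H_0'-h\sum_{l\ge1}E_l(s/h)\partial_{y_l}H_l',\qquad H_l''=\eta_l(s/h)H_l'\quad(l\ge1).
\]
Then $H_0''$ is continuous, $\dv H''=\dv H+O(h)$ in $P$, and $H''=H'+O(h)$ on the cubes.
Since $|H_l|\le C\kappa^2w$ for $l\ge1$, the field $H''$ still satisfies \eqref{eq:cone}, with a larger uniform constant, once $r$ and then $h$ are small.

The cell is now cut into slabs orthogonal to $\bn_{ii}$, and in each slab $H''$ takes values in one plane $\Pi_{il}$.
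For small $\kappa$, we can write $H''=J(u)-J(v)$ there by \eqref{eq:chord}.
The resulting pair is steerable by (S1), and $u-v\le C\kappa w$, so $V(u-v)\in L^1(\Omega)$.
The $L^1$ norm of $S_u-S_v-\kappa^2\dv F$ is negligible.

\smallskip\noindent
\emph{Step 3: removal of the jumps.}
Apart from a negligible area, the jumps of this pair lie on the cubes $Q$ and on the interfaces between slabs.
Each of these has a normal $\bn=\bn_{ij}$, possibly with $i=j$.
The two traces of $\bn\cdot[J(u)-J(v)]$ are positive and comparable to $\kappa w$.
They coincide between slabs, and on $Q$ they differ by $O(h)$, where $h$ is the larger of the parameters of the two cells.

Cover these interfaces, up to a negligible area, by much smaller disjoint cubes, on which the traces are nearly constant.
On each of them, the traces are arbitrarily close to two states that satisfy the hypothesis of Lemma \ref{lem:trans}.
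Insert there a very thin transition box.
The jumps on its top and bottom have negligible size, and its sides have negligible area.
As the volume of the boxes is arbitrarily small, the changes of $S_u-S_v$ and $V(u-v)$ in $L^1$ are negligible as well.
We obtain a regular pair satisfying \eqref{eq:pair-1}, with values in $[\frac14,\frac34]$ if $\kappa$ is small.

\smallskip\noindent
\emph{Step 4: concentration of the source in thin walls.}
Let $\mathcal O$ be the open set where the pair is smooth and steerable.
By regularity, $S_v=0$ almost everywhere on $\{v<u\}\setminus\mathcal O$.

Let $x_0\in\mathcal O$, with $\bm$ as in \eqref{eq:steer}.
Near $x_0$, the nonvanishing field $J(u)-J(v)$ has a smooth first integral $\phi$ with $\nabla\phi(x_0)=\bm$.
On every small closed ball $B$ around $x_0$, \eqref{eq:steer} holds with $\nabla\phi(x)$ in place of $\bm$.
The implicit function theorem gives smooth $\hat v(x,r)<\hat u(x,r)$ for small $|r|$, equal to $v$, $u$ at $r=0$, such that
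\[
  \nabla\phi\cdot J(\hat v)=\nabla\phi\cdot J(\hat u)=\nabla\phi\cdot J(v)-r.
\]
These states also satisfy \eqref{eq:steer}.
So the jump from $\hat u$ down to $\hat v$ is admissible in the direction $\nabla\phi$.

Given $S\in\cC_c^\infty(\operatorname{int}B)$ and small $h>0$, let $\varsigma$ be the fractional part of $\phi/h$.
Replace the pair in $B$ by $(\hat v,\hat u)(x,hS\varsigma)$.
Where $\varsigma\ne0$ we have $\nabla(hS\varsigma)=S\nabla\phi+O(h)$, and $(\nabla\phi\cdot J'(\hat u))\partial_r\hat u=-1$, with the same identity for $\hat v$.
Hence $S_u$ and $S_v$ become
\begin{equation}\label{eq:wall}
  S_u-S+O(h)\qquad\text{and}\qquad S_v-S+O(h).
\end{equation}
Next, for small $\la>0$, replace both components in the walls $B\cap\{\varsigma<\la\}$ by
\[
  (1-\varsigma/\la)\,\hat v(x,hS)+(\varsigma/\la)\,\hat u(x,hS\la).
\]
On entering a wall in the direction $\nabla\phi$, $v$ is continuous and $u$ jumps from $\hat u$ to $\hat v$.
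On leaving it, $u$ is continuous and $v$ jumps from $\hat u$ to $\hat v$.
Both jumps are admissible.
The only other new jumps lie on $\partial B\cap\{\varsigma\le\la\}$.
After adding a generic constant to $\phi$, the area of this set tends to $0$ with $\la$, as does the volume of the walls.
Taking first $h$ and then $\la$ small, we make the effect on \eqref{eq:pair-1} negligible, and \eqref{eq:wall} holds almost everywhere on $B\cap\{v<u\}$.

Finally, consider the sets $\mathcal O_n=\mathcal O\cap\{2^{-n-1}<\delta<2^{-n}\}$, $n\in\bZ$, which cover almost all of $\mathcal O$.
By Vitali's theorem, there are finitely many disjoint balls $B\subseteq\mathcal O_n$ as above and functions $S_B\in\cC_c^\infty(\operatorname{int}B)$ with $\int_{\mathcal O_n}|S_v-\sum_BS_B|<2^{-|n|}$.
Performing the modification in all these balls gives \eqref{eq:pair-2}.
\end{proof}

\appendix

\section{Uniqueness for an oscillating intensity}\label{sec:eg}

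\begin{proof}[Proof of Proposition \ref{prop:eg}]
For $n\ge2$, let $A_n=\{x\in(0,1)^2:2^{-n}<x_2\le2^{1-n}\}$, and set $\gamma(x_2)=\dist(x_2,4^{-n}\bZ)$ on $A_n$.
Let $b_n$ be $1$-periodic, equal to $2^n$ on $[0,2^{-n})$ and to $0$ elsewhere in $[0,1)$.
Define
\[
  V(x)=\frac1{x_1(1-x_1)}+\frac1{1-x_2}+\sum_{n\ge2}2^nb_n\big(8^n(x_1-\gamma(x_2))\big)\one_{A_n}(x).
\]
For a set of $s\in(\frac14,\frac12)$ of measure at least $\frac18$, $V$ is bounded on the curve $x_1=s+\gamma(x_2)$, $0<x_2\le\frac12$.
By Fubini's theorem, any $g\in L^1(\Omega)$ is integrable along almost all of these curves.
So (NI) fails.
On the other hand, a segment that reaches $\{x_2=0\}$ is transversal to one of the directions $(\pm1,1)$, so the integral of $V$ over its part in $A_n$ is bounded below for large $n$.

Let $u=\overline u$ and $v=\underline u$.
By Theorem \ref{thm:comp}, $V(u-v)\in L^1(\Sigma)$.
We claim that for $\chi=\chi(t,x_1)\in\cC_c^\infty((0,T)\times(0,1))$,
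\begin{equation}\label{eq:bottom}
  2^n\int_0^T\!\!\int_{A_n}\chi\,[J_2(u)-J_2(v)]\longrightarrow0.
\end{equation}
Along a subsequence of any given subsequence, the bounded functions
\[
  m_n^\pm(k)=2^n\int_0^T\!\!\int_{A_n\cap\{\gamma'=\pm1\}}\chi\,\one_{v<k<u}
\]
have weak-$\star$ limits $m^\pm$.
It suffices to show that $m^\pm J_2'=0$.

Let $(f,q)$ be a Lax entropy--flux pair and $X=q(u)-q(v)=\int_v^uf'J'dk$.
The distribution $\partial_t[f(u)-f(v)]+\dv X$ is a measure, whose total variation on $\{(t,x_1)\in\supp\chi,\ x\in A_n\}$ is bounded in $n$.
To see this, test \eqref{eq:ei} with a cut-off supported in three consecutive strips, and note that the integral of $V$ over its support is bounded.
Consequently, this measure applied to either of the Lipschitz functions
\[
  2^n\gamma(x_2)\chi\one_{A_n},\qquad 4^{-n}B_n\big(8^n(x_1-\gamma(x_2))\big)\zeta(4^nx_2)\chi\one_{A_n}
\]
tends to $0$, since both tend to $0$ uniformly.
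Here $B_n'=b_n-1$, $|B_n|\le1$, and $\zeta$ is smooth, $1$-periodic and supported, modulo $1$, in $(0,\frac12)$ or in $(\frac12,1)$.

The first test function gives $\int f'J_2'(m^+-m^-)dk=0$.
The second gives
\[
  2^n\int_0^T\!\!\int_{A_n}(b_n-1)\chi\zeta\,(X_1-\gamma'X_2)\longrightarrow0.
\]
The term with $b_n$ is at most $C\int_0^T\!\int_{A_n}V(u-v)$, which tends to $0$.
Letting $\zeta$ increase to the indicator of a half-period, we get $\int f'(J_1'\mp J_2')m^\pm dk=0$.
As $f$ is arbitrary, almost everywhere
\[
  (m^+-m^-)J_2'=0,\qquad m^+(J_1'-J_2')=0,\qquad m^-(J_1'+J_2')=0.
\]
Thus $m^\pm=0$ wherever $J_2'\ne0$.
This proves \eqref{eq:bottom}, which extends by density to all integrable $\chi$.

Take cut-off functions $\la_N\to1$ on $(0,1)$ with $\la_N(\frac12)=1$ and $|\la_N'(r)|\le[Nr(1-r)]^{-1}$.
Let $\vartheta_n(x_2)$ increase linearly from $0$ to $1$ across $A_n$.
Use \eqref{eq:kuz} with
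\[
  \psi=\la_N(x_1)\,\la_N(\max\{x_2,\tfrac12\})\,\vartheta_n(x_2).
\]
As $n\to\infty$, the term with $\vartheta_n'$ vanishes by \eqref{eq:bottom}.
The other flux terms are at most $CN^{-1}\iint_\Sigma V(u-v)$.
Letting $N\to\infty$ gives $\overline u=\underline u$, and every entropy solution lies between these two.
\end{proof}

\end{document}
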